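\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RN}{\mathbb{R}^N_+}
\newcommand{\Kop}{\bar{\mathcal{K}}}
\newcommand{\Rop}{\mathscr{R}}
\newcommand{\Ff}{\mathcal{F}\mathbf{f}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the net reproductive rate dichotomy]{A short proof of the net reproductive rate dichotomy for an age-structured population on several patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an age-structured population that disperses between $N$ patches and competes within age classes. Kozlov, Radosavljevic, Tkachev and Wennergren showed that in a constant environment it dies out when the net reproductive rate is at most one, and converges to a unique positive equilibrium otherwise. We give a short, self-contained proof of this theorem. The upper and lower limits of the newborn function satisfy two opposite inequalities in $\mathbb{R}^N$, and one comparison lemma then yields extinction, uniqueness and convergence. Besides basic facts on ordinary differential equations, only Perron's theorem on positive matrices is used.
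\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a population survives in a fragmented habitat depends on the ages at which its members breed, die and move. For nonlinear age-structured models in a single habitat we refer to \cite{GM}, and for patch models with two life stages to \cite{FW}, \cite{SWZ}. Kozlov, Radosavljevic, Tkachev and Wennergren \cite{KRTW} treated a continuous age variable and any number of patches; see also their conference paper \cite{KRTW0} and journal article \cite{KRTW2}. All our comparisons refer to the text of \cite{KRTW}.

In a constant environment their model is the following. The age distribution $\mathbf{n}(a,t)\in\RN$, whose $k$th component describes patch $k$, satisfies the \textit{balance equations}
\begin{equation}\label{balance}
\frac{\partial \mathbf{n}}{\partial t}+\frac{\partial \mathbf{n}}{\partial a}
=\mathbf{D}(a)\mathbf{n}-\mathbf{M}(\mathbf{n},a)\mathbf{n},\qquad 0<a<b,\quad t>0,
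\end{equation}
with the \textit{birth law} and the \textit{initial condition}
\begin{equation}\label{birth}
\mathbf{n}(0,t)=\int_0^b\mathbf{m}(a)\mathbf{n}(a,t)\,da,\qquad \mathbf{n}(a,0)=\mathbf{f}(a).
\end{equation}
The matrices $\mathbf{m}(a)=\diag(m_k(a))$, $\mathbf{M}(\mathbf{n},a)=\diag(M_k(n_k,a))$ and $\mathbf{D}(a)=(D_{kj}(a))$ contain the birth, death and dispersion rates. The total population is $\mathbf{P}(t)=\int_0^b\mathbf{n}(a,t)\,da$.

The main theorem of \cite{KRTW} says that the spectral radius of one $N\times N$ matrix decides between extinction and convergence to a positive equilibrium. The proof there develops a theory of upper and lower solutions for cooperative systems, and then encloses the newborn function between two monotone sequences of functions. The delicate step is to start the lower sequence, which is done by gluing a high iterate of an integral operator to a small multiple of the equilibrium.

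Another possible route is the threshold theory of monotone sublinear dynamical systems \cite{Zhao96}; see \cite{MSW} for monotonicity in age-structured models. That route calls for a semiflow on a function space, its compactness and strong monotonicity, and a link between the spectrum of its linearization and the net reproductive rate.

The proof below needs neither the sequences nor the semiflow. Its ingredients have classical sources. Passing to upper and lower limits in an integral equation is the method of fluctuations, as in Thieme and Zhao \cite{TZ} and Zhao \cite{Zhao09}. Al-Jararha \cite{AJ} applied it to a scalar age-structured equation, with persistence established separately. Comparison along a ray is due to Krasnosel'ski\u{\i} \cite{Kras}, and is used in \cite{KRTW} for the uniqueness of the equilibrium. The maximal solution comes from the Knaster--Tarski argument \cite{Tarski}. From \cite{KRTW} we borrow three ideas: the scaled operators $\Rop_\lambda$, a majorant independent of the data, and the spreading of intervals of positivity. Every property that we need is proved here. Our contribution is to reduce the theorem to one Gronwall estimate, \eqref{gron}, and one inequality between vectors, Lemma~\ref{lem:key}.

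\medskip
\textbf{Outline.} Section~\ref{sec:main} contains the hypotheses and the theorem. Section~\ref{sec:aux} deals with the differential equation along a characteristic, and Section~\ref{sec:int} with the integral equation for the newborns. The theorem is proved in Section~\ref{sec:const}. The time-dependent environments also studied in \cite{KRTW} are not considered.

\medskip
\textbf{Notations.} Inequalities, positive parts $x^+$, suprema, and upper and lower limits of vectors are taken componentwise. We write $x>0$ if $x\ge0$ and $x\ne0$, and $x\ll y$ if $x_k<y_k$ for every $k$. Also $\RN=\{x\ge 0\}$, $|x|=\sum_k|x_k|$ and $\mathbf{1}=(1,\dots,1)$.

\section{Main result}\label{sec:main}

\subsection{The structure conditions}
The functions $\mathbf{m}$, $\mathbf{D}$, $\mathbf{f}$ are continuous on $[0,b]$, and each $M_k$ is continuous on $\mathbb{R}\times[0,b]$. We assume the conditions of \cite{KRTW}, written for time-independent coefficients.

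\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The maximal age $b$ is finite and constant.
\item\label{H2} For $0<a<b$, the function $M_k(v,a)$ is nonnegative and strictly increasing in $v\ge0$. There are $\mu_\infty,\gamma>0$ such that $M_k(v,a)-M_k(0,a)\ge\mu_\infty v^\gamma$ for all such $a$, $v$ and all $k$.
\item\label{H3} $\mathbf{D}(a)$ is a Metzler matrix, that is, $D_{kj}(a)\ge0$ for $k\ne j$.
\item\label{H4} Each $m_k$ is nonnegative and vanishes outside $[a_m,A_m]$, where $0<a_m<A_m<b$.
\item\label{H5} $\mathbf{f}$ is nonnegative and supported in $[0,b)$.
\item\label{H6} For each $k$ there is $\beta_k>0$ with two properties. The open set
\[
I_k=\{a>\beta_k:\ m_k(a)>0\}
\]
is nonempty, and every vertex can be reached from $k$ in the digraph on $\{1,\dots,N\}$ with arcs $i\to j$ for $i\neq j$, $D_{ij}(\beta_k)>0$.
\end{enumerate}
No Lipschitz or differentiability condition is imposed on $M_k$.

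\subsection{The net reproductive rate dichotomy}
For $x\in\RN$, let $\varphi(a;x)$ be the solution of
\begin{equation}\label{phi}
\varphi'=\mathbf{D}(a)\varphi-\mathbf{M}(\varphi,a)\varphi,\qquad \varphi(0)=x,
\end{equation}
which exists and is unique by Lemma~\ref{lem:comp}. As in \cite{KRTW}, equation \eqref{balance} is understood along characteristics. Thus, in terms of the \textit{newborn function} $\chi(t)=\mathbf{n}(0,t)$,
\begin{equation}\label{repr}
\mathbf{n}(a,t)=\varphi(a;\chi(t-a)),\qquad t>a.
\end{equation}
For $t\le a$, the vector $\mathbf{n}(a,t)$ is obtained by solving the differential equation in \eqref{phi} from age $a-t$ with the value $\mathbf{f}(a-t)$. The birth law becomes
\begin{equation}\label{newb}
\chi(t)=\int_0^t\mathbf{m}(a)\varphi(a;\chi(t-a))\,da+\Ff(t),\qquad t\ge0,
\end{equation}
where $\Ff(t)=\int_t^\infty\mathbf{m}(a)\mathbf{n}(a,t)\,da$ counts the offspring of the initial population. Integrands containing $\mathbf{m}$ are zero for $a>A_m$. A \textit{solution} of \eqref{newb} is a continuous function $\chi:[0,\infty)\to\RN$ that satisfies it.

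The equilibria are the profiles $\varphi(\cdot\,;\rho)$ for which $\rho\in\RN$ solves the \textit{characteristic equation}
\begin{equation}\label{char}
\rho=\Kop\rho,\qquad \Kop x:=\int_0^b\mathbf{m}(a)\varphi(a;x)\,da .
\end{equation}
A solution $\theta$ is \textit{maximal} if $\rho\le\theta$ for every solution $\rho$. The \textit{net reproductive operator} is the linear map
\[
\Rop_0x=\int_0^b\mathbf{m}(a)Y_0(a;x)\,da,\qquad
Y_0'=(\mathbf{D}(a)-\mathbf{M}(0,a))Y_0,\quad Y_0(0;x)=x.
\]
Its spectral radius $\sigma(\Rop_0)$ is the \textit{net reproductive rate}.

\begin{thmy}[{\cite[Theorem A]{KRTW}}]\label{thA}
Assume \ref{H1}--\ref{H6}. Then \eqref{char} has a maximal solution $\theta$. If $\sigma(\Rop_0)\le1$, then $\theta=0$, so there is no nontrivial solution. If $\sigma(\Rop_0)>1$, then $\theta\gg0$ and there is no other nontrivial solution.

Furthermore, for any solution $\chi$ of \eqref{newb}, as $t\to\infty$:
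\begin{itemize}
\item if $\sigma(\Rop_0)\le1$, then $\chi(t)\to0$ and $\mathbf{P}(t)\to0$;
\item if $\sigma(\Rop_0)>1$ and $\Ff\not\equiv0$, then $\chi(t)\to\theta$ and $\mathbf{P}(t)\to\int_0^b\varphi(a;\theta)\,da$.
\end{itemize}
In both cases $\mathbf{n}(a,t)\to\varphi(a;\theta)$ uniformly in $a\in[0,b]$.
\end{thmy}

\begin{remark}\label{rem:hyp}
Two of the hypotheses are stated in the body of \cite{KRTW} rather than in its summary of results. Neither can be dropped.

The first is $\Ff\not\equiv0$, see \cite[Section~5.4]{KRTW}. If $\Ff\equiv0$, then $\chi\equiv0$ solves \eqref{newb}.

The second is the \emph{strict} monotonicity in \ref{H2}, see \cite[Section~4.1]{KRTW}. Take $N=b=1$, $\mathbf{D}=0$ and the nondecreasing rate $M(v,a)=\max\{\min\{v,1\},v/4\}$, and normalize $m$ by $\int_0^1m(a)e^{-a}\,da=1$. All other conditions hold, and $\sigma(\Rop_0)=\int_0^1m(a)\,da>1$. Since $M=1$ for $1\le v\le4$, we have $\varphi(a;x)=xe^{-a}$ for $3\le x\le4$, and every such $x$ solves \eqref{char}.
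\end{remark}

The proof runs as follows. The upper limit $\overline\chi$ and the lower limit $\underline\chi$ of $\chi$ satisfy $\overline\chi\le\Kop\overline\chi$ and $\Kop\underline\chi\le\underline\chi$. The first inequality gives $\overline\chi\le\theta$ by the construction of $\theta$. The second gives $\theta\le\underline\chi$ by Lemma~\ref{lem:key}, provided that $\underline\chi\gg0$. For $\sigma(\Rop_0)>1$ this positivity holds because $\chi$ cannot fall back below a small multiple of the Perron vector of $\Rop_0$.

\section{An auxiliary model}\label{sec:aux}

\subsection{Comparison of solutions}
For $\lambda\ge0$ and $x\in\RN$ consider
\begin{equation}\label{aux}
u_k'=\sum_{j}D_{kj}(a)u_j-M_k(\lambda u_k,a)u_k,\qquad u(0)=x.
\end{equation}
This is \eqref{phi} for $\lambda=1$ and the equation of $Y_0$ for $\lambda=0$. Put $c=N\max_{k,j,a}|D_{kj}(a)|$.

\begin{lemma}\label{lem:comp}
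Problem \eqref{aux} has a unique solution $Y_\lambda(a;x)$ on $[0,b]$. It is nonnegative, and a component that is positive at some age stays positive. If $\lambda\ge\nu\ge0$ and $x,y\in\RN$, then
\begin{equation}\label{gron}
\bigl|(Y_\lambda(a;x)-Y_\nu(a;y))^+\bigr|\le e^{ca}\,|(x-y)^+|.
\end{equation}
\end{lemma}

\begin{proof}
Peano's theorem gives a local solution. Any solution $u$ also solves a linear system $u'=B(a)u$ with the continuous Metzler matrix $B=\mathbf{D}-\mathbf{M}(\lambda u,\cdot)$. On a compact interval choose $L$ so that $B+LI$ has nonnegative entries. The function $w=e^{La}u$ solves $w'=(B+LI)w$, so it is nonnegative by Picard iteration, and hence nondecreasing. This proves both sign assertions. Summing \eqref{aux} over $k$ gives $|u|'\le c|u|$, so $u$ extends to $[0,b]$.

Let $u$ and $v$ be any solutions with data $(\lambda,x)$ and $(\nu,y)$, and let $z=u-v$. Then
\begin{equation}\label{diff}
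z_k'=\sum_jD_{kj}z_j-\bigl[M_k(\lambda u_k,a)u_k-M_k(\nu v_k,a)v_k\bigr].
\end{equation}
Where $z_k>0$, the bracket is nonnegative by \ref{H2}, and the sum is at most $\frac cN|z^+|$ by \ref{H3}. The Lipschitz function $z_k^+$ has derivative $z_k'$ there, and derivative zero almost everywhere else. Hence $|z^+|'\le c|z^+|$ almost everywhere, and Gronwall's inequality gives \eqref{gron}. Taking $\lambda=\nu$ and $x=y$ gives uniqueness.
\end{proof}

In particular, $\varphi(a;x)=Y_1(a;x)$ is nondecreasing in $x$. Adding \eqref{gron} to the same inequality with $x$ and $y$ exchanged, we get
\begin{equation}\label{lip}
|\varphi(a;x)-\varphi(a;y)|\le e^{cb}|x-y|,
\end{equation}
so $\varphi$ is jointly continuous.

\subsection{Strict inequalities and a majorant}

\begin{lemma}\label{lem:strict}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\gg0$ and $\lambda>\nu\ge0$, then $Y_\lambda(a;x)\ll Y_\nu(a;x)$ for $0<a<b$.
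\item If $x>0$ and $\lambda\ge 0$, then the $k$th component of $Y_\lambda(a;x)$ is positive for $a\ge\beta_k$.
\item $\varphi(a;x)$ is bounded on $[a_m,b]\times\RN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{diff} with $y=x$. By Lemma~\ref{lem:comp}, $z\le0$ and $v\gg0$. If $z_k(a)=0$ for some $0<a<b$, then $a$ is a maximum point of $z_k$, so $z_k'(a)=0$. But at this point the sum in \eqref{diff} is nonpositive, and the bracket is positive because $u_k=v_k>0$ and $\lambda>\nu$. This is a contradiction.

(ii) Let $u=Y_\lambda(\cdot\,;x)$ and $J=\{i:u_i(\beta_k)=0\}$. For $i\in J$, the age $\beta_k$ is an interior minimum point of $u_i$, so
\[
0=u_i'(\beta_k)=\sum_{j\ne i}D_{ij}(\beta_k)u_j(\beta_k).
\]
All terms are nonnegative, so every arc that starts in $J$ ends in $J$. If $k\in J$, then \ref{H6} forces $u(\beta_k)=0$. This is impossible, since $x>0$ and positive components stay positive. Thus $u_k$ is positive at $\beta_k$, and therefore afterwards.

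(iii) We may assume that $x>0$. By \ref{H2},
\[
\sum_kM_k(\varphi_k,a)\varphi_k\ge\mu_\infty\max_k\varphi_k^{1+\gamma}\ge\kappa|\varphi|^{1+\gamma},\qquad \kappa=\mu_\infty N^{-1-\gamma}.
\]
Hence the positive function $S=e^{-ca}|\varphi|$ satisfies $S'\le-\kappa S^{1+\gamma}$, that is, $(S^{-\gamma})'\ge\gamma\kappa$. Integration gives $|\varphi(a;x)|\le e^{ca}(\gamma\kappa a)^{-1/\gamma}$.
\end{proof}

\section{The integral equation}\label{sec:int}

The argument of Lemma~\ref{lem:comp} applies from any starting age, so $\Ff\ge0$. By \ref{H4}, $\Ff(t)=0$ for $t\ge A_m$. These are the only properties of $\Ff$ that we use. Let $\chi$ be a solution of \eqref{newb}.

\begin{lemma}\label{lem:window}
The function $\chi$ is bounded. If $t\ge A_m$, $x\in\RN$ and $\chi\le x$ on $[t-A_m,t-a_m]$, then $\chi(t)\le\Kop x$. The same holds with both inequalities for $\chi$ reversed.
\end{lemma}

\begin{proof}
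For $t\ge A_m$ we have $\chi(t)=\int_{a_m}^{A_m}\mathbf{m}(a)\varphi(a;\chi(t-a))\,da$. Apply Lemma~\ref{lem:strict}(iii) and the monotonicity of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:pos}
If $\Ff\not\equiv0$, then $\chi(t)\gg0$ for all large $t$.
\end{lemma}

\begin{proof}
First,
\begin{equation}\label{spread}
\chi(t)>0\ \text{ and }\ a\in I_k\quad\Longrightarrow\quad\chi_k(t+a)>0.
\end{equation}
Indeed, in \eqref{newb} at time $t+a$, the $k$th component of the integrand is continuous and nonnegative, and it is positive at age $a$ by Lemma~\ref{lem:strict}(ii).

Since $\chi\ge\Ff$, there is $t_0$ with $\chi(t_0)>0$. Choose a nonempty interval $(p,q)\subset I_1$. By \eqref{spread} and induction, $\chi>0$ on $(t_0+jp,\,t_0+jq)$ for every $j\ge1$. These intervals cover a half-line, because $(j+1)p<jq$ for large $j$. One more application of \eqref{spread}, for each $k$, finishes the proof.
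\end{proof}

\section{Constant environment: proof of Theorem~\ref{thA}}\label{sec:const}

\subsection{The characteristic equation}
Put $\Rop_\lambda x=\int_0^b\mathbf{m}(a)Y_\lambda(a;x)\,da$, so that $\Rop_1=\Kop$.

\begin{proposition}\label{pro:K}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Kop$ is continuous and nondecreasing, and its range is bounded.
\item $\Kop(\lambda x)=\lambda\Rop_\lambda x$ for $\lambda>0$, and $\Rop_\lambda x\to\Rop_0x$ as $\lambda\to0$.
\item $\Rop_\lambda x\ll\Rop_\nu x$ if $x\gg0$ and $\lambda>\nu\ge0$.
\item $\Rop_\lambda x\gg0$ if $x>0$ and $\lambda\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{gron}, \eqref{lip} and Lemma~\ref{lem:strict}(iii). Parts (c) and (d) follow from Lemma~\ref{lem:strict}(i) and (ii), since $m_k>0$ on $I_k$.

For (b), note that $\lambda Y_\lambda(a;x)$ solves \eqref{phi} with initial value $\lambda x$. Next, $|Y_\lambda(a;x)|\le e^{cb}|x|$ for all $\lambda$, so $\mathbf{M}(\lambda Y_\lambda,a)\to\mathbf{M}(0,a)$ uniformly in $a$ as $\lambda\to0$. Thus $Y_\lambda$ solves the linear problem for $Y_0$ up to a forcing term that tends to zero uniformly. By Gronwall's inequality, $Y_\lambda\to Y_0$ uniformly.
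\end{proof}

Perron's theorem \cite[Section~8.2]{Meyer} states that the spectral radius of a square matrix with positive entries is an eigenvalue with an eigenvector $\gg0$. By (d) it applies to $\Rop_0$. We fix $\xi\gg0$ with $\Rop_0\xi=\sigma(\Rop_0)\xi$. By (b),
\begin{equation}\label{small}
\sigma(\Rop_0)>1\quad\Longrightarrow\quad \varepsilon\xi\le\Kop(\varepsilon\xi)\ \text{ for all small }\varepsilon>0.
\end{equation}

\subsection{The maximal solution}
The set $\Lambda=\{x\in\RN:x\le\Kop x\}$ contains $0$ and is bounded by (a). Define
\[
\theta=\sup\Lambda .
\]
Every $x\in\Lambda$ satisfies $x\le\Kop x\le\Kop\theta$, so $\theta\le\Kop\theta$. By monotonicity $\Kop\theta\in\Lambda$, so $\Kop\theta\le\theta$. Hence $\theta$ solves \eqref{char}. It is maximal because all solutions lie in $\Lambda$.

\begin{lemma}\label{lem:key}
If $v\gg0$, $\nu\ge0$ and $\Rop_\nu v\le v$, then $\theta\le\nu v$.
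\end{lemma}

\begin{proof}
Let $\lambda=\max_k\theta_k/v_k$. If $\lambda>\nu$, then (a)--(c) give
\[
\theta=\Kop\theta\le\Kop(\lambda v)=\lambda\Rop_\lambda v\ll\lambda\Rop_\nu v\le\lambda v,
\]
although $\theta_k=\lambda v_k$ for some $k$. Hence $\lambda\le\nu$.
\end{proof}

\subsection{The dichotomy}
If $\sigma(\Rop_0)\le1$, then Lemma~\ref{lem:key} with $\nu=0$ and $v=\xi$ gives $\theta=0$.

If $\sigma(\Rop_0)>1$, then $\theta\ge\varepsilon\xi\gg0$ by \eqref{small}. Any nontrivial solution satisfies $\rho=\Kop\rho\gg0$ by (d). Lemma~\ref{lem:key} with $\nu=1$ and $v=\rho$ gives $\theta\le\rho$, and so $\rho=\theta$.

\subsection{Asymptotic behaviour of the newborn function}
The vectors
\[
\overline\chi=\limsup_{t\to\infty}\chi(t),\qquad \underline\chi=\liminf_{t\to\infty}\chi(t)
\]
are finite by Lemma~\ref{lem:window}. For $\delta>0$ we have $\chi(t)\le\overline\chi+\delta\mathbf{1}$ for all large $t$, so the same lemma gives $\overline\chi\le\Kop(\overline\chi+\delta\mathbf{1})$. Letting $\delta\to0$, we find $\overline\chi\in\Lambda$. Therefore
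\begin{equation}\label{upper}
\overline\chi\le\theta .
\end{equation}
If $\sigma(\Rop_0)\le1$, this proves that $\chi(t)\to0$.

Now let $\sigma(\Rop_0)>1$ and $\Ff\not\equiv0$. By Lemma~\ref{lem:pos}, $\chi\gg0$ on some interval $[T,T+A_m]$. Choose $\varepsilon>0$ so small that $\chi\ge\varepsilon\xi$ there and $\varepsilon\xi\le\Kop(\varepsilon\xi)$. If $\chi\ge\varepsilon\xi$ on $[T,\tau]$ with $\tau\ge T+A_m$, then Lemma~\ref{lem:window} gives
\[
\chi(t)\ge\Kop(\varepsilon\xi)\ge\varepsilon\xi,\qquad \tau\le t\le\tau+a_m .
\]
By induction $\chi\ge\varepsilon\xi$ on $[T,\infty)$, so $\underline\chi\gg0$.

Consequently, for $0<\delta<1$ we have $\chi(t)\ge(1-\delta)\underline\chi$ for all large $t$, and Lemma~\ref{lem:window} gives $\underline\chi\ge\Kop((1-\delta)\underline\chi)$. Letting $\delta\to0$, we get $\Kop\underline\chi\le\underline\chi$. Lemma~\ref{lem:key} with $\nu=1$ and $v=\underline\chi$ now yields $\theta\le\underline\chi$. Together with \eqref{upper}, this proves that $\chi(t)\to\theta$.

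\subsection{Asymptotics of the total population}
In both cases, \eqref{repr} and \eqref{lip} give, for $t>b$,
\[
\sup_{0\le a\le b}|\mathbf{n}(a,t)-\varphi(a;\theta)|\le e^{cb}\sup_{s\ge t-b}|\chi(s)-\theta|,
\]
and the right-hand side tends to zero as $t\to\infty$. Integrating over $a$, we obtain $\mathbf{P}(t)\to\int_0^b\varphi(a;\theta)\,da$. This limit is zero when $\theta=0$. The proof of Theorem~\ref{thA} is complete. \qed

\begin{remark}
Strict monotonicity of $M_k$ was used only in Lemma~\ref{lem:strict}(i), and for $\nu=0$ the lower bound in \ref{H2} suffices there. So if the $M_k$ are merely nondecreasing, the same proof still gives extinction for $\sigma(\Rop_0)\le1$. For $\sigma(\Rop_0)>1$ and $\Ff\not\equiv0$ it still gives permanency, in the form $0\ll\underline\chi\le\overline\chi\le\theta$. By Remark~\ref{rem:hyp}, uniqueness of the positive equilibrium can then fail.
\end{remark}

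\end{document}
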